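\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[$p$-adic integral operators and Cramer's rule]{Characteristic functions of $p$-adic integral operators via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\in\mathbb Q_p[x,y]$ be a homogeneous polynomial. Etingof and Kazhdan expressed the Fredholm determinant of the integral operator with kernel $|P(x,y)|^s$, on each $\mathbb Z_p^\times$-eigenspace of $L^2(\mathbb Z_p)$, as a limit of $q$-Wronskians of $q$-hypergeometric functions. We give a short proof of their theorem, based on Cramer's rule and one telescoping sum. We also correct a normalizing factor in their formula.
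\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $P(x,y)=x^{d-l}y^lQ(\frac xy)$, where $Q\in\mathbb Q_p[x]$ has degree $r\le l\le d$ and $Q(0)=1$. Up to a constant factor, this is an arbitrary nonzero homogeneous polynomial of degree $d$. For $s\in\mathbb C$ put
$$
(A_{P,s}f)(y)=\frac1{1-p^{-1}}\int_{\mathbb Z_p}|P(x,y)|^sf(x)|dx|.
$$
Fix a character $\chi$ of $\mathbb Z_p^\times$, and let $H_\chi$ be the space of $f\in L^2(\mathbb Z_p)$ such that $f(\varepsilon x)=\chi(\varepsilon)f(x)$ for $\varepsilon\in\mathbb Z_p^\times$. Set $q:=p^{-1-ds}$, and let $\delta:=1$ if $\chi=1$ and $\delta:=0$ otherwise. We work in the same range of $s$ as \cite{EK}: we assume that $1+d\,{\rm Re}(s)>0$, i.e., $|q|<1$, and for $\chi=1$ also that
\begin{equation}\label{range}
1+2(l-r){\rm Re}(s)>0,\qquad 1+2(d-l){\rm Re}(s)>0.
\end{equation}
As we will see, $A_{P,s}$ then extends from the functions in $H_\chi$ vanishing near $0$ to a trace class operator $A_{P,s,\chi}$ on $H_\chi$. Its {\bf characteristic function} is
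$$
h_{P,s,\chi}(u):=\det(1-uA_{P,s,\chi}).
$$

Etingof and Kazhdan \cite{EK} computed this function in the following terms. Let $k_0\ge0$ be the order of the pole at $0$ of the zeta-function $Z(z)$ given by \eqref{Z} below, and let $k:=k_0+\delta$. Write $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$. Given numbers $a_1,\dots,a_N$ and $b_1,\dots,b_{k'}$, where $k'\ge k$ and $b_i=q^{-\nu_i}$ for $i\le k$, set
\begin{equation}\label{Phi}
\Phi_i(u):=u^{\nu_i}\sum_{n\ge0}\frac{\prod_j(a_j/b_i;q)_n}{\prod_{j\le k}(qb_j/b_i;q)_n\prod_{j>k}(b_j/b_i;q)_n}\,u^n,\qquad 1\le i\le k,
\end{equation}
provided no denominator vanishes. Comparing coefficients shows that these series solve the $q$-hypergeometric equation
\begin{equation}\label{hyp}
\prod_{j\le k}(1-b_jT)\prod_{j>k}(1-q^{-1}b_jT)\,\Phi=u\prod_j(1-a_jT)\,\Phi,
\end{equation}
where $(T\Phi)(u)=\Phi(qu)$ and $(qu)^\nu$ means $q^\nu u^\nu$. Their {\bf $q$-Wronski matrix} is $W(\Phi_1,\dots,\Phi_k)(u):=(\Phi_i(q^{j-1}u))_{1\le j,i\le k}$.

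The purpose of this note is to give a short proof of the main result of \cite{EK}.

\begin{theorem}\label{main}
The function $h_{P,s,\chi}$ is a limit, uniformly on compact subsets of $\mathbb C$, of entire functions of the form
\begin{equation}\label{h}
h(u)=\frac{(\beta u)^{-\sum_{i=1}^k\nu_i}}{\prod_{1\le i<j\le k}(q^{\nu_j}-q^{\nu_i})}\,(\beta u;q)_\infty\det W(\Phi_1,\dots,\Phi_k)(\beta u)
\end{equation}
with fixed $N$ and $k'=k+\delta$, where $\nu_1,\dots,\nu_{k_0}\to+\infty$ and $\beta\to\infty$ if $k_0>0$.
\end{theorem}

The parameters are given explicitly in Subsection \ref{end}.

\begin{remark}\label{corr}
Theorem 1.1 of \cite{EK} is printed with $\det W(f_1,\dots,f_k)$, where $f_i=(u;q)_\infty\Phi_i$, in place of $(u;q)_\infty\det W(\Phi_1,\dots,\Phi_k)$. The two expressions agree for $k=1$. For $k\ge2$ the printed one has an extra factor $\prod_{j=1}^{k-1}(q^ju;q)_\infty$. We show in Subsection \ref{norm} that this factor must be removed, since with it the limit does not exist. For $k\ge1$ the printed formula becomes exactly \eqref{h} if one takes $f_i=(u;q^k)_\infty\Phi_i$.
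\end{remark}

The proof in \cite{EK} solves the eigenvector equation, reduces it to a linear system with $q$-hypergeometric entries, converts the matrix of this system into a Wronski matrix by interpolation, and identifies two entire functions through their zeros and growth. Our argument needs no eigenvectors, zeros or growth estimates, and takes place near $u=0$. We compute the corner entry of the resolvent in two ways. Cramer's rule gives $\det(1-quB)/\det(1-uB)$, where $B$ is the operator in question. A telescoping sum gives the same ratio for the function \eqref{h}. This ratio determines the function.

The realization of $A_{P,s,\chi}$ on analytic functions and the idea of splitting the pole at $0$ are due to \cite{EK}; we prove everything we need about them. Relating the values of an infinite determinant at $u$ and $qu$ by deleting its first row and column goes back to Schur's work on the Rogers--Ramanujan identities (see \cite{IPS}). The telescoping step is a form of the iterated kernel method from lattice path enumeration (see \cite{BW} for its history). General reductions of Fredholm determinants to finite ones, by a different method, can be found in \cite{GM}.

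Sections 2 and 3 describe the zeta-function and the operator. Section 4 contains the computation of the determinant and the proof of Theorem \ref{main}. In Section 5 we work out an example and justify Remark \ref{corr}.

\section{The zeta-function}

For $m\in\mathbb Z$ let
$$
\zeta_m:=\frac1{1-p^{-1}}\int_{\mathbb Z_p^\times}|Q(p^{-m}x)|^s\chi(x)|dx|.
$$
The integral converges, since the roots of $Q$ have multiplicity at most $d$. For $m\ll0$ the constant term of $Q$ dominates, so $\zeta_m=\delta$. For $m\gg0$ its leading term $cx^r$ dominates, so $\zeta_m=\delta|c|^sp^{mrs}$. The {\bf zeta-function} of \cite{EK} is
\begin{equation}\label{Z}
Z(z):=\sum_{m\in\mathbb Z}(\zeta_m-\delta)z^m.
\end{equation}
We will use its two halves, expanded at $0$ and at $\infty$ respectively:
\begin{align*}
Z_+(z)&:=\sum_{m\ge0}\zeta_mz^m=\frac{\delta|c|^s}{1-p^{rs}z}+\text{a polynomial},\\
Z_-(z)&:=\sum_{m<0}\zeta_mz^m=\frac{\delta}{z-1}+\sum_{m=1}^{k_0}(\zeta_{-m}-\delta)z^{-m}=\frac{M(z)}{z^{k_0}(z-1)^\delta}.
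\end{align*}
Here $M$ is a polynomial of degree $<k$. If $k_0>0$ then $M(0)\ne0$, by the definition of $k_0$. As rational functions, $Z=Z_++Z_-$.

\section{The operator and its resolvent}

Let $\kappa:=p^{-\frac12-ls}$ and $\rho:=|\kappa|$. Let $\mathcal H$ be the Hilbert space with orthonormal basis $(z/\kappa)^n$, $n\ge0$. Its elements are holomorphic functions in the disk $|z|<\rho$.

Call a pair of rational functions $R_+,R_-$ {\bf admissible} if $R_+$ has no poles in $|z|\le\rho$ and $R_-=M/E$, where $E$ is a monic polynomial of degree $k$ with all roots in $|z|<\rho/|q|$, and $M$ is a polynomial of degree $<k$. Put $R:=R_++R_-$. Expand $R_+=\sum_{m\ge0}t_mz^m$ at $0$ and $R_-=\sum_{m<0}t_mz^m$ at $\infty$, and define an operator $B$ on $\mathcal H$ by
$$
Bz^n=q^n\sum_{m\ge0}t_{m-n}z^m.
$$
Its matrix in the orthonormal basis is $B_{mn}=\kappa^{m-n}t_{m-n}q^n$.

\begin{proposition}\label{model}
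The pair $Z_+,Z_-$ is admissible, and its operator $B$ is unitarily equivalent to $A_{P,s,\chi}$.
\end{proposition}

\begin{proof}
For $\chi\ne1$ the only possible pole is the pole of $Z_-$ at $0$. For $\chi=1$ we also need $|p^{-rs}|>\rho$ and $1<\rho/|q|$, and these are the inequalities \eqref{range}.

Let $e_n\in H_\chi$ be supported on $p^n\mathbb Z_p^\times$, with $e_n(p^n)=p^{n/2}$. These functions have equal norms and form an orthogonal basis of $H_\chi$. By homogeneity $A_{P,s}e_n$ transforms by $\chi$, and substituting $x\mapsto p^nx$ in the integral shows that its coefficient at $e_m$ is
$$
p^{-\frac m2}(A_{P,s}e_n)(p^m)=p^{-\frac{m+n}2-n(d-l)s-mls}\zeta_{m-n}=\kappa^{m-n}\zeta_{m-n}q^n.\qedhere
$$
\end{proof}

The one property of Fredholm determinants that we need is their continuity in the trace norm (\cite{S}, Theorem 3.4):
\begin{equation}\label{cont}
|\det(1+X)-\det(1+Y)|\le\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1}.
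\end{equation}

\begin{lemma}\label{trace}
For any admissible pair, $B$ is trace class, and it depends continuously in the trace norm on the roots of $E$.
\end{lemma}

\begin{proof}
Choose $\theta\in(|q|,1)$ so that $R_+$ has no poles in $|z|\le\rho/\theta$ and $E$ has no roots in $|z|\ge\theta\rho/|q|$. Cauchy's estimates give $|t_m|\le C(\theta/\rho)^m$ for $m\ge0$ and $|t_{-m}|\le C(\theta\rho/|q|)^m$ for $m>0$. Hence $|B_{mn}|\le C\theta^{\max(m,n)}$, locally uniformly in the roots of $E$. Since $\|X\|_1\le\sum_{m,n}|X_{mn}|$, both claims follow, the second by dominated convergence.
\end{proof}

\begin{lemma}\label{res}
Let $h_B(u):=\det(1-uB)$. Fix a small $u$, and let $F:=(1-uB)^{-1}1\in\mathcal H$.

(i) We have $F(0)=h_B(qu)/h_B(u)$.

(ii) $F$ extends meromorphically to $|z|<\rho/|q|$, with poles only at poles of $R_+$, and
\begin{equation}\label{pi}
\pi(z):=E(z)F(z)-uE(z)R(z)F(qz)
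\end{equation}
is a monic polynomial of degree $k$.
\end{lemma}

\begin{proof}
(i) $F(0)$ is the $(0,0)$ entry of $(1-uB)^{-1}$, and deleting the $0$-th row and column of $B$ leaves $qB$. So (i) is Cramer's rule. To justify it, apply it to the upper left $n\times n$ corner of $B$ and let $n\to\infty$, using \eqref{cont}.

(ii) In an annulus $\sigma<|z|<\rho/|q|$ surrounding the roots of $E$, split the Laurent series of $R_-(z)F(qz)$ as $U+V$, where $U$ contains the nonnegative powers of $z$ and $V$ the negative ones. By the definition of $B$,
$$
F(z)=1+u(BF)(z)=1+uR_+(z)F(qz)+uU(z).
$$
This gives the extension, and shows that $\pi=E-uEV$. The function $EV$ is holomorphic for $|z|>\sigma$ and is $O(|z|^{k-1})$ at infinity. It equals $M(z)F(qz)-E(z)U(z)$, which is holomorphic for $|z|<\rho/|q|$. So it is a polynomial of degree $<k$.
\end{proof}

\section{$q$-Wronskians and proof of Theorem \ref{main}}

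\subsection{The case of simple nonzero poles}

Let $k\ge1$, and consider an admissible pair with $E(z)=\prod_{i=1}^k(z-z_i)$, $z_i=q^{\nu_i}$. Call it {\bf generic} if $z_i/z_j\notin q^{\mathbb Z}$ for $i\ne j$, no $z_i$ is a pole of $R_+$, and $\beta:=R(0)\ne0$. In this case we can write
\begin{equation}\label{R}
R(z)=\beta\,\frac{(1-a_1z)\cdots(1-a_Nz)}{(1-b_1z)\cdots(1-b_{k'}z)},
\end{equation}
where $b_i=z_i^{-1}$ for $i\le k$, and the remaining $b_j$ are the reciprocals of the poles of $R_+$, with multiplicities. For $n\ge1$ we have $|q^nz_i|<\rho$, so none of the points $q^nz_i$, $n\ge0$, is a pole of $R_+$. Thus the series \eqref{Phi} are defined. They converge for $|u|<1$ by the ratio test.

\begin{proposition}\label{wro}
For a generic pair, $h_B$ equals the function \eqref{h}.
\end{proposition}

\begin{proof}
Let $G:=ER=ER_++M$, and write $\Phi_i(\beta u)=(\beta u)^{\nu_i}\varphi_i(u)$, where $\varphi_i(u)=\sum_{n\ge0}c_{i,n}u^n$. In view of \eqref{R}, definition \eqref{Phi} says that
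\begin{equation}\label{rec}
c_{i,0}=1,\qquad c_{i,n+1}E(q^{n+1}z_i)=c_{i,n}G(q^nz_i).
\end{equation}
Fix a small $u$, and let $F$ and $\pi(z)=\sum_{j=0}^k\pi_jz^j$ be as in Lemma \ref{res}. Put $\tau_n:=c_{i,n}u^nE(q^nz_i)F(q^nz_i)$. By \eqref{pi} and \eqref{rec},
$$
c_{i,n}u^n\pi(q^nz_i)=\tau_n-\tau_{n+1}.
$$
We have $\tau_0=0$ because $E(z_i)=0$, and $\tau_n\to0$ because $c_{i,n}u^n\to0$. So summing over $n\ge0$ gives $\sum_j\pi_jz_i^j\varphi_i(q^ju)=0$ for each $i$. In other words,
\begin{equation}\label{lin}
\pi_0v_0+\dots+\pi_{k-1}v_{k-1}+v_k=0,\qquad v_j:=\big(z_i^j\varphi_i(q^ju)\big)_{i=1}^k\in\mathbb C^k.
\end{equation}

Now let
$$
w(u):=\det(v_0,\dots,v_{k-1})=(\beta u)^{-\sum_i\nu_i}\det W(\Phi_1,\dots,\Phi_k)(\beta u).
$$
This function is holomorphic near $0$, with $w(0)=\prod_{i<j}(z_j-z_i)\ne0$. By \eqref{lin},
$$
z_1\cdots z_k\,w(qu)=\det(v_1,\dots,v_k)=(-1)^k\pi_0\,w(u).
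$$
Setting $z=0$ in \eqref{pi}, we get $(-1)^k\pi_0=z_1\cdots z_k(1-\beta u)F(0)$. Hence, by Lemma \ref{res}(i),
$$
\frac{w(qu)}{(1-\beta u)w(u)}=F(0)=\frac{h_B(qu)}{h_B(u)}.
$$
So $(\beta u;q)_\infty w(u)/h_B(u)$ is invariant under $u\mapsto qu$. Being continuous at $0$, it is the constant $w(0)$. This proves the claim near $0$. In particular, \eqref{h} continues to an entire function, and the claim holds everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

If $k=0$ then $Z_-=0$, so the matrix of $A_{P,s,\chi}$ is triangular with diagonal entries $\zeta_0q^n$. Thus $h_{P,s,\chi}(u)=(\zeta_0u;q)_\infty$, which is \eqref{h} with $\beta=\zeta_0$ and an empty Wronskian.

Let $k\ge1$. For real $\nu_1,\dots,\nu_k$ with non-integer pairwise differences, put
$$
R_+:=Z_+,\qquad R_-(z):=\frac{M(z)}{(z-z_1)\cdots(z-z_k)},\qquad z_i:=q^{\nu_i},
$$
with $M$ as in Section 2. Let $\nu_1,\dots,\nu_{k_0}\to+\infty$, and if $\chi=1$ let also $\nu_k\to0$ through nonzero values. Then $E(z)\to z^{k_0}(z-1)^\delta$, so the pair is eventually admissible. By Proposition \ref{model}, Lemma \ref{trace} and \eqref{cont}, $h_B\to h_{P,s,\chi}$ uniformly on compact sets.

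The pair is also eventually generic. Indeed, each $z_i$ tends to its limit without being equal to it, so it eventually avoids the only possible pole $p^{-rs}$ of $Z_+$. Further,
$$
\beta=\zeta_0+\frac{(-1)^kM(0)}{z_1\cdots z_k}.
$$
If $k_0>0$ then $\beta\to\infty$. If $k_0=0$ then $\beta=\zeta_0-z_1^{-1}$, which is eventually nonzero. So by Proposition \ref{wro}, $h_B$ has the form \eqref{h}, with parameters given by \eqref{R}. Finally, $k'=k+\delta$, and the numerator in \eqref{R} has bounded degree, so we can keep $N$ fixed by allowing $a_j=0$. \qed

\begin{remark}
For $\chi=1$ the same proof works with $\nu_k=0$, except when $p^{rs}=1$, or when $k_0=0$ and $\zeta_0=1$. Outside these two cases, no limit is needed if $k_0=0$.
\end{remark}

\section{Examples}

\subsection{The Hahn--Exton function}

Let $\chi=1$, and suppose that $Q\in\mathbb Z_p[x]$ has a reduction of degree $r$ without roots in $\mathbb F_p$. Assume that $a:=p^{rs}\ne1$. Then $\zeta_m=a^{\max(m,0)}$, so $k=1$, $Z_+=\frac1{1-az}$ and $Z_-=\frac1{z-1}$. As $z_1\to1$ we have $\beta\to0$ and $G(z)\to\frac{(1-a)z}{1-az}$. So \eqref{rec} yields
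$$
h_{P,s,1}(u)=\sum_{n\ge0}\frac{q^{\frac{n(n-1)}2}(a-1)^n}{(a;q)_n(q;q)_n}\,u^n.
$$
This recovers the expression through the Hahn--Exton $q$-Bessel function in \cite{EK}, Proposition 5.1. For the role of this function as the characteristic function of a Jacobi matrix, see \cite{SS}.

\subsection{The normalization for $k\ge2$}\label{norm}

The case $k\ge2$ does occur. Take $P=y-p^{-1}x$, $\chi=1$ and $s>0$. Then $\zeta_m=1$ for $m\le-2$, while $\zeta_{-1}$ is the average of $|1-x|^s$ over $\mathbb Z_p^\times$, which is less than $1$. So $k_0=1$ and $k=2$.

\begin{proposition}
Let $k\ge2$ and $f_i:=(u;q)_\infty\Phi_i$. For any parameters in \eqref{Phi}, $\det W(f_1,\dots,f_k)$ vanishes at $u=q^{-1}$.
\end{proposition}

\begin{proof}
Equation \eqref{hyp} has the form $(1-u)\Phi_i(u)=\sum_{j\ge1}\gamma_j(u)\Phi_i(q^ju)$, a finite sum in which the $\gamma_j$ are polynomials independent of $i$. Multiplying by $(qu;q)_\infty$, we obtain
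$$
f_i(u)=\sum_{j\ge1}\gamma_j(u)(qu;q)_{j-1}f_i(q^ju),
$$
which continues $u^{-\nu_i}f_i$ to an entire function. At $u=q^{-1}$ only the term $j=1$ survives. So the first row of the Wronski matrix at this point is a multiple of the second.
\end{proof}

Hence for $k\ge2$ the functions printed in \cite{EK}, Theorem 1.1, equal $1$ at $u=0$ and vanish at $u=(q\beta)^{-1}$. Since $k_0>0$, we have $\beta\to\infty$, so they cannot converge uniformly on any neighborhood of $0$. This is why Theorem \ref{main} is stated with a single factor $(\beta u;q)_\infty$.

\end{document}
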